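\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\Tr{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Binary codes beyond Sarwate's bound]{Binary codes beyond Sarwate's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sarwate conjectured that, for even $m$, a binary cyclic code of length $n=2^m-1$ with two primitive nonzeros has minimum distance at most $2^{m-1}-2^{m/2}\approx n/2-\sqrt n$. Feng, Leung and Xiang proved the bound $n/2-\sqrt n/2-\Omega(n^{1/4})$. We show that the second bound is the one that governs binary codes of this size. For every length $n$, the largest minimum distance of a code with $n^2$ words is $n/2-(1/2+o(1))\sqrt n$. When $4\mid m$, this is achieved by a linear $[2^m-1,2m]$ code that is a sum of two simplex codes, so the conjectured bound fails once the power map is replaced by an arbitrary permutation. We also extend the bound of Feng, Leung and Xiang, up to the constant, to all codes with $n^2$ words and no nearly complementary pair of words. A family of cyclic codes with two nonzeros shows that the exponent $1/4$ is best possible. The conjecture for power maps remains open.
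\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is about the minimum distance of binary codes whose size is the square of their length. Let $q=2^m$ and $\F=\F_q$, and let $\Tr$ be the absolute trace on $\F$. To a permutation $\pi$ of $\F$ with $\pi(0)=0$ we attach the binary linear code $\C_\pi$ of length $q-1$ consisting of the words
\[
c(a,b)=\big(\Tr(a\pi(x)+bx)\big)_{x\in\F^*},\quad a,b\in\F.
\]
It is the sum of two simplex codes. The weight of $c(a,b)$ equals $\frac12(q-W_\pi(a,b))$, where
\[
W_\pi(a,b)=\sum_{x\in\F}(-1)^{\Tr(a\pi(x)+bx)}
\]
is a {\it Walsh coefficient} of $\pi$. Suppose that $\pi(x)=x^d$, where $\gcd(d,q-1)=1$ and $d$ is not a power of $2$ modulo $q-1$. Then $\C_\pi$ is a cyclic $[q-1,2m]$ code with two primitive nonzeros, which we denote by $\C_d$. Its weights are equivalent to the crosscorrelation values of two m-sequences; see the survey \cite{DK}.

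For odd $m$ the code $\C_3$ has minimum distance $2^{m-1}-2^{(m-1)/2}$, and for even $m\geq 4$ the code $\C_{q-2}$ has minimum distance $2^{m-1}-2^{m/2}$. The following conjecture, attributed to Sarwate in \cite{AL,PC}, says that the latter value cannot be improved. It is the one-sided form of a conjecture of Sarwate and Pursley \cite{SP}.

\begin{conj}\label{conj1}
If $m=2t$, then no code $\C_d$ has minimum distance greater than $2^{m-1}-2^t$.
\end{conj}

Charpin \cite{PC} verified this for Niho exponents. For arbitrary $d$, Feng, Leung and Xiang \cite{FLX} showed that the minimum distance is less than
\begin{equation}\label{flx}
2^{m-1}-2^{t-1}-2^{\lfloor t/2\rfloor-1}.
\end{equation}
In terms of the length $n$, the conjectured bound is about $n/2-\sqrt n$, while (\ref{flx}) is $n/2-\sqrt n/2-\Theta(n^{1/4})$. One would like to know which of the two is the real obstacle for codes with about $n^2$ words. As far as we are aware, no linear $[2^m-1,2m]$ code with $m$ even was known to exceed the bound of Conjecture~\ref{conj1}. The nonlinear Kerdock codes \cite{Ke} have $n^2$ words and minimum distance $n/2-\sqrt n/2$, but they exist only when $n$ is a power of $4$. For $n=2^m$ with $m$ odd, the best value we know of in the literature, for linear or nonlinear codes, is $n/2-\sqrt{n/2}$. See \cite{PMP} for an account of codes in this range.

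For a binary code of length $n$ and minimum distance $\delta$, we call
\[
g=\frac n2-\frac{\sqrt n}{2}-\delta
\]
the {\it gap} of the code. It is classical that $g\geq -O(1)$ when the code has at least $n^2$ words. We prove the following.

\begin{enumerate}
\item For every $n$ there is a code with more than $n^2$ words and $g=O(n^{4/9})$ (Theorem~\ref{all}). So the best minimum distance is $n/2-(1/2+o(1))\sqrt n$ at all lengths.
\item When $4\mid m$, there is a permutation $\pi$ such that $\C_\pi$ has $g=O(n^{3/8}\sqrt{\log n})$ (Theorem~\ref{perm}). These linear codes have the length and dimension of $\C_d$, violate the bound of Conjecture~\ref{conj1} for $m\geq 48$, and are asymptotically as good as the Kerdock codes.
\item A code with $g=o(n^{1/4})$ has at most $(1+o(1))n^2$ words. A code with at least $n^2$ words, no two of them nearly complementary, has $g=\Omega(n^{1/4})$ (Corollary~\ref{cor}). Up to the constant, this extends (\ref{flx}) to codes with no algebraic structure.
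\item The exponent $1/4$ in the last statement is best possible, even for cyclic codes with two nonzeros (Theorem~\ref{cyclic}).
\end{enumerate}

We neither prove nor disprove Conjecture~\ref{conj1}. What (2) and (4) show is that its bound does not follow from the code being a sum of two simplex codes, nor from its being cyclic with two nonzeros. Our constructions control Walsh coefficients from above only, so they have no bearing on the two-sided conjecture in \cite{SP}.

All our constructions start from a known code, the extended BCH code over $\F_s$ with parameters $[s^3+1,8,s^3-s^2-s]$. It is studied by Couvreur and Duursma \cite{CoD}, and it is related to the twisted tensor product codes of \cite{Be,GP} and, for even $s$, to an ovoid described by Kantor \cite{Ka}. Concatenation with a simplex code is also a standard device. What we add is the observation that the result is asymptotically optimal, its conversion into permutations and into codes of every length, and the matching upper bound.

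\section{An upper bound on the minimum distance}

We regard binary words as vectors in $\{\pm1\}^n$, so that two words $x,y$ at distance $h$ have inner product $\ip xy=n-2h$. For a code $\C$ with $M$ words we put
\[
\mu_j=\frac1{M^2}\sum_{x,y\in\C}\ip xy^j .
\]
We begin with some known facts, due in essence to Sidel'nikov, McEliece and Levenshtein; see \cite{Si,MS,Le}. The proofs are short, so we include them.

\begin{lemma}\label{known}
(1) We have $\mu_1\geq0$, $\mu_2\geq n$, $\mu_3\geq(3n-2)\mu_1$ and $\mu_4\geq 3n^2-2n$.

(2) If $M>8n^{3/2}$, then the gap of $\C$ is at least $-2n^2/M$.
\end{lemma}

\begin{proof}
Expanding the inner products gives
\[
\mu_j=\sum_{i_1,\ldots,i_j}\Big(\frac1M\sum_{x\in\C}x_{i_1}\cdots x_{i_j}\Big)^2 .
\]
For $j=2,4$ keep only the tuples in which every index occurs an even number of times, and for $j=3$ keep only the triples with a repeated index. This proves (1).

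If (2) fails, there is a number $J$ with $\sqrt n/2\leq J<\sqrt n-4n^2/M$ such that $\ip xy\leq J$ for all distinct $x,y\in\C$. Average
\[
f(z)=(z-J)(z+J)^2=z^3+Jz^2-J^2z-J^3
\]
over $z=\ip xy$, $(x,y)\in\C^2$. Only the pairs with $x=y$ contribute positively, so the average is at most $f(n)/M\leq 2n^3/M$. By (1), it is at least
\[
J(n-J^2)=J(\sqrt n+J)(\sqrt n-J)>2n^3/M,
\]
a contradiction.
\end{proof}

The next theorem is the main result of this section. The fourth moment forces a code with a small gap to have some very negative inner products. We show that there is only limited room for them.

\begin{thm}\label{bound}
Fix $\gamma>0$ and $\kappa>1$, and let $0\leq\theta\leq1$. Let $\C$ be a binary code of length $n$ with $M$ words. Suppose that the gap of $\C$ is at most $\gamma n^{1/4}$ and that all distances in $\C$ are at most $(1+\theta)n/2$. Then, as $n\to\infty$,
\[
\big(2-4\gamma\kappa-o(1)\big)M\leq\Big(1+\frac{\theta^2}{1-\kappa^{-2}}\Big)n^2,
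\]
where the term $o(1)$ depends only on $n,\gamma,\kappa$.
\end{thm}

\begin{proof}
Put $\beta=n^2/M$. There is nothing to prove if $\beta>2$, so assume that $\beta\leq2$ and that $n$ is large. For distinct $x,y\in\C$ let $w=w(x,y)=\ip xy/\sqrt n$. By hypothesis
\[
-\theta\sqrt n\leq w\leq A,\quad\text{where }A=1+\eps,\ \eps=2\gamma n^{-1/4}.
\]
For a function $f$ write $\E f=M^{-2}\sum_{x\neq y}f(w(x,y))$. Then $\E 1=1-1/M$, and $\E w^j=n^{-j/2}\mu_j-n^{j/2}/M$ for $j\geq1$.

The polynomial
\[
p(w)=(A-w)(1+w)^2=A+(2A-1)w-(2-A)w^2-w^3
\]
is nonnegative for $w\leq A$. Since $2A-1\leq 3-2/n$, Lemma~\ref{known} gives $\E\big((2A-1)w-w^3\big)\leq n^{3/2}/M\leq 2n^{-1/2}$. Hence
\[
0\leq \E p\leq 1+\eps-(1-\eps)\E w^2+2n^{-1/2}.
\]
This shows that $\E w^2\leq1+o(1)$. Since $\E w^2\geq1-2/n$, it also shows that
\begin{equation}\label{Ep}
\E p\leq2\eps+4n^{-1/2}.
\end{equation}
By Lemma~\ref{known} we have $\E w^4\geq3-2/n-\beta$, and therefore
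\begin{equation}\label{lower}
\E(w^2-1)^2\geq2-\beta-o(1).
\end{equation}

We now bound the left-hand side of (\ref{lower}) from above. Let $R=\kappa n^{1/4}$. The pairs with $w\geq1$ contribute at most $(A^2-1)^2=o(1)$. If $-R\leq w<1$, then
\[
(w^2-1)^2=(1-w)^2(1+w)^2\leq(1+R)p(w).
\]
So by (\ref{Ep}) these pairs contribute at most $4\gamma\kappa+o(1)$.

It remains to treat the pairs with $w<-R$. Fix $x\in\C$, let $Y$ be the set of $y\in\C\setminus\{x\}$ with $w(x,y)<-R$, and put
\[
S=\sum_{y\in Y}w(x,y)^2,\qquad z=\sum_{y\in Y}|w(x,y)|\,y\in{\mathbb R}^n.
\]
Then $\ip xz=-\sqrt n\,S$. Distinct words of $Y$ have inner product at most $A\sqrt n$, and $\sum_{y\in Y}|w(x,y)|\leq S/R$. Thus
\[
\ip zz\leq nS+A\sqrt n\,(S/R)^2=nS+A\kappa^{-2}S^2 .
\]
The Cauchy--Schwarz inequality gives $nS^2\leq n\ip zz$, and we obtain
\begin{equation}\label{spikes}
S\leq\frac{n}{1-A\kappa^{-2}} .
\end{equation}
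For $w<-R$ we have $(w^2-1)^2\leq w^4\leq\theta^2nw^2$. Summing over $x$ and using (\ref{spikes}), we find that these pairs contribute at most $\beta\theta^2/(1-A\kappa^{-2})$.

Comparing the three contributions with (\ref{lower}) gives
\[
2-\beta\leq4\gamma\kappa+\frac{\beta\theta^2}{1-\kappa^{-2}}+o(1).
\]
Multiplying by $M$ completes the proof.
\end{proof}

\begin{cor}\label{cor}
Consider binary codes of length $n\to\infty$ with $M$ words and gap $g$.

(1) If $g\leq o(n^{1/4})$, then $M\leq(1+o(1))n^2$.

(2) Fix $0<\theta<1$. If $M\geq n^2$ and all distances are at most $(1+\theta)n/2$, then
\[
g\geq\Big(\frac{(1-\theta)^{3/2}}{4}-o(1)\Big)n^{1/4}.
\]
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{bound} with $\theta=1$, choosing first $\kappa$ large and then $\gamma$ small. For (2), take $\kappa=(1-\theta)^{-1/2}$. The right-hand side in Theorem~\ref{bound} becomes $(1+\theta)n^2$, whereas $2-4\gamma\kappa>1+\theta$ for every $\gamma<(1-\theta)^{3/2}/4$.
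\end{proof}

\noindent{\bf Remarks.} (1) The Kerdock codes show that part (1) of the corollary is sharp, and that some restriction on large distances is needed in part (2). For $1\leq g=o(\sqrt n)$ the Levenshtein bounds \cite{Le} allow on the order of $gn^2$ words.

(2) For the codes $\C_d$ the restriction on large distances is not needed. Every nonzero word of $\C_d$ has $n$ distinct cyclic shifts. So if the set $Y$ attached to the zero word were nonempty, we would have $S\geq nR^2$, contrary to (\ref{spikes}). Hence we may take $\theta=o(1)$ in Theorem~\ref{bound}, and $\C_d$ has gap at least $(1/4-o(1))n^{1/4}$ whether $m$ is even or odd. For even $m$ the constant in (\ref{flx}) is larger.

(3) Inequalities like (\ref{spikes}) are a familiar tool in the study of spherical codes; see, for example, \cite{BDKS}. Part (1) of the corollary is a counterpart, for codes with $n^2$ words, of a statement conjectured by Tiet\"av\"ainen \cite{Ti} and proved by I.~Balla: a code with $n/2-\delta=o(n^{1/3})$ has only $O(n)$ words.

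\section{Linear codes exceeding Sarwate's bound}

Let $s$ be a prime power, $K=\F_s$ and $E=\F_{s^3}$. Let $T$ and $N$ be the trace and the norm from $E$ to $K$, and put $D=s^2+s+1$. For $u=(c,a,c',b)\in K\times E\times K\times E$, define $P_u:E\cup\{\infty\}\to K$ by
\[
P_u(x)=c+T(ax)+T(bx^{s+s^2})+c'N(x)\quad(x\in E),\qquad P_u(\infty)=c'.
\]
The map $u\mapsto P_u$ is $K$-linear. Its image is the $[s^3+1,8]$ code mentioned in the introduction, and the following lemma is the BCH bound for that code; cf.\ \cite{CoD}.

\begin{lemma}\label{zeros}
(1) Let $P$ be a nonzero polynomial of degree at most $D$ over an extension of $E$, and let $P(\infty)$ denote its coefficient of $X^D$. Then $P$ has at most $D$ zeros in $E\cup\{\infty\}$.

(2) If $u\neq0$, then $P_u$ has at most $D$ zeros in $E\cup\{\infty\}$.
\end{lemma}

\begin{proof}
If $\infty$ is a zero of $P$, then $\deg P\leq D-1$. This gives (1). The function $P_u$ is represented by the polynomial
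\[
c+\sum_{i=0}^2a^{s^i}X^{s^i}+\sum_{i=0}^2b^{s^i}X^{D-s^i}+c'X^D .
\]
The eight exponents are distinct, so (2) follows from (1).
\end{proof}

In the rest of this section $s=2^k$, and $\Tr_j$ is the absolute trace on $\F_{2^j}$. We first show that the exponent $1/4$ in Corollary~\ref{cor}(2) cannot be increased.

\begin{thm}\label{cyclic}
Let $s=2^k$, $n=(s-1)(s^3+1)$, and let $\xi$ be a primitive element of $\F_{s^6}$. The binary cyclic code of length $n$ with the two nonzeros $\xi^{-(1+s+s^2)}$ and $\xi^{-(1+s^2+s^4)}$ has $s^8>n^2$ words, and its nonzero weights lie between
\[
\frac{s^4-s^3-s^2}{2}\quad\text{and}\quad\Big(1+\frac1{s-1}\Big)\frac n2 .
\]
In particular, its gap is at most $(3/4+o(1))n^{1/4}$.
\end{thm}

\begin{proof}
The elements $\xi^{1+s+s^2}$ and $\xi^{1+s^2+s^4}$ have orders $n$ and $s^2-1$. For $A\in\F_{s^6}$ and $B\in\F_{s^2}$, define $f:\F_{s^6}\to K$ by
\[
f(z)=\sum_{j=0}^5\big(Az^{1+s+s^2}\big)^{s^j}+\sum_{j=0}^1\big(Bz^{1+s^2+s^4}\big)^{s^j}.
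\]
The codewords are the vectors $\big(\Tr_k(f(\xi^i))\big)_{0\leq i<n}$. Let $(A,B)\neq(0,0)$.

The eight terms of $f$ are constant multiples of the eight monomials $z^{s^{j_0}+s^{j_1}+s^{j_2}}$ with $j_i\in\{i,i+3\}$. Hence $f$ is not identically zero, and
\begin{equation}\label{homog}
f(\mu z)=N(\mu)f(z)\quad\text{for all }\mu\in E.
\end{equation}
Fix $\omega\in\F_{s^6}\setminus E$ and let $Z=\{x+\omega\mid x\in E\}\cup\{1\}$. Every element of $\F_{s^6}^*$ is uniquely of the form $\mu z$ with $\mu\in E^*$ and $z\in Z$. For $x\in E$ we have $(x+\omega)^{s^{j_i}}=x^{s^i}+\omega^{s^{j_i}}$. So $f(x+\omega)=P(x)$, where $P$ is a polynomial of degree at most $D$ whose coefficient of $X^D$ is $f(1)$. If $P$ were zero, then $f$ would vanish on $Z$, and hence everywhere by (\ref{homog}). By Lemma~\ref{zeros}, the number $\nu$ of zeros of $f$ on $Z$ is therefore at most $D$.

The elements $\xi^i$, $0\leq i<n$, represent the cosets of the subgroup of order $D$ in $\F_{s^6}^*$, and this subgroup is the kernel of $N$ on $E^*$. By (\ref{homog}), the entries of our codeword are, in some order, the values $\Tr_k(\lambda f(z))$ with $\lambda\in K^*$ and $z\in Z$. Its weight is thus $\frac s2(s^3+1-\nu)$ with $0\leq\nu\leq D$. This proves the bounds on the weights. The weight is positive, so there are $s^8$ codewords. Finally $\sqrt n=s^2-s/2+O(1)$, so the gap is at most $\frac12(s^2+s-1-\sqrt n)=3s/4+O(1)$.
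\end{proof}

We turn to codes with exactly the length and dimension of $\C_d$. The functions $P_u$ define a permutation on most of $\F_{s^4}$. If we extend it to the remaining points in the obvious way, some Walsh coefficients become as large as $s^3$. We remove them by interchanging a few values.

\begin{thm}\label{perm}
Let $m=2t$ be divisible by $4$. There is a permutation $\pi$ of $\F_{2^m}$ with $\pi(0)=0$ such that
\[
W_\pi(a,b)\leq 2^t+8\sqrt m\,2^{3m/8}\quad\text{for all }(a,b)\neq(0,0).
\]
Consequently, for $m\geq48$, the code $\C_\pi$ is a $[2^m-1,2m]$ code with minimum distance at least
\[
2^{m-1}-2^{t-1}-4\sqrt m\,2^{3m/8}>2^{m-1}-2^t .
\]
\end{thm}

\begin{proof}
Let $m=4k$ and $s=2^k$, and put $\psi(z)=(-1)^{\Tr_k(z)}$ for $z\in K$. Identify $\F_{2^m}$ with $V=K\times E$ as a vector space over $\F_2$. The characters of $V$ are the maps $\chi_{c,a}(\lambda,y)=\psi(c\lambda+T(ay))$. So we must bound the sums
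\[
W(u)=\sum_{v\in V}\chi_{c,a}(v)\chi_{c',b}(\pi(v)),\quad u=(c,a,c',b)\neq0 .
\]
Define $\pi_0:V\to V$ by $\pi_0(\lambda,0)=(\lambda,0)$ for $\lambda\in K$, and
\[
\pi_0(0,x)=(0,x^{-1}),\qquad \pi_0(\lambda,\lambda x)=\big(\lambda N(x),\lambda N(x)x^{-1}\big)
\]
for $x\in E^*$ and $\lambda\in K^*$. This map is an involution. Since $N(x)x^{-1}=x^{s+s^2}$, at $v=(\lambda,\lambda x)$ we have
\[
\chi_{c,a}(v)\chi_{c',b}(\pi_0(v))=\psi(\lambda P_u(x)).
\]
For each $x\in E^*$ choose $\lambda_x\in K^*$ uniformly at random, independently for different $x$, and put $\lambda_x'=\lambda_xN(x)$. Let $\pi$ be obtained from $\pi_0$ by interchanging, for each $x$, the values at $(0,x)$ and $(\lambda_x,\lambda_xx)$. Then $\pi$ is a permutation fixing $0$.

If exactly one of $(c,a)$ and $(c',b)$ is zero, then $W(u)=0$. So assume that both are nonzero. We have
\begin{equation}\label{split}
W(u)=\sum_{\lambda\in K}\psi\big((c+c')\lambda\big)+U+\sum_{x\in E^*}X_x,
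\end{equation}
where $U=\sum_{x\in E^*}\sum_{\lambda\in K^*}\psi(\lambda P_u(x))$ and
\begin{align*}
X_x=-\psi(\lambda_xP_u(x))&+\psi\big(c\lambda_x+T(\lambda_xax+bx^{-1})\big)\\
&+\psi\big(c'\lambda'_x+T(ax+\lambda'_xbx^{-1})\big).
\end{align*}
The first sum in (\ref{split}) is at most $s$. By Lemma~\ref{zeros},
\[
U\leq sD-(s^3-1)=s^2+s+1 .
\]

Both $\lambda_x$ and $\lambda_x'$ are uniform on $K^*$. So the expected value of $\sum_xX_x$ is $-U/(s-1)+J+J'$, where
\begin{align*}
J&=\frac1{s-1}\sum_{\lambda\in K^*}\psi(c\lambda)\sum_{x\in E^*}\psi\big(T(\lambda ax+bx^{-1})\big),\\
J'&=\frac1{s-1}\sum_{\lambda\in K^*}\psi(c'\lambda)\sum_{x\in E^*}\psi\big(T(ax+\lambda bx^{-1})\big).
\end{align*}
If $(a,b)\neq(0,0)$, the inner sums are Kloosterman sums over $E$, of absolute value at most $2s^{3/2}$ by Weil's bound \cite[Theorem 5.45]{LN}. If $a=b=0$, then $c$ and $c'$ are nonzero, and $J=J'=-D$. In both cases $J+J'\leq4s^{3/2}$. As $0\leq1-\frac1{s-1}\leq1$, the expected value of $W(u)$ is at most
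\[
s+(s^2+s+1)+4s^{3/2}\leq s^2+6s^{3/2}.
\]

The $X_x$ are independent and take values in $[-3,3]$. By Hoeffding's inequality \cite[Theorem 2]{Ho}, the probability that $W(u)$ exceeds its expected value by $5\sqrt m\,s^{3/2}$ or more is at most $e^{-25m/18}<2^{-2m}$. There are fewer than $2^{2m}$ vectors $u$ to consider. Hence, for some choice of the $\lambda_x$, all $u\neq0$ satisfy
\[
W(u)\leq s^2+(6+5\sqrt m)s^{3/2}\leq s^2+8\sqrt m\,s^{3/2}.
\]
This is the first assertion. For $m\geq48$ we have $8\sqrt m<2^{m/8}$, and the second assertion follows.
\end{proof}

\noindent{\bf Remarks.} (1) By Lemma~\ref{known}(2) and Theorem~\ref{perm}, the largest minimum distance of a binary linear $[2^m-1,2m]$ code is $2^{m-1}-(1+o(1))2^{m/2-1}$ when $4\mid m$.

(2) If the code need not be a sum of two simplex codes, there is an explicit example. Take an injective $\F_2$-linear map $(A,B)\mapsto(a_1,a_3,a_5)\in E^3$. To the word of Theorem~\ref{cyclic} indexed by $(A,B)$, append the values $\Tr_{3k}(a_1x+a_3x^3+a_5x^5)$, where $x$ runs over a fixed set of $s^3-s$ elements of $E$. By Weil's bound \cite[Theorem 5.38]{LN}, the new coordinates change $n-2\cdot\mathrm{weight}$ by at most $4s^{3/2}+s$ when $(A,B)\neq(0,0)$. With $m=4k=2t$ we obtain a linear $[2^m-1,2m]$ code with minimum distance at least
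\[
2^{m-1}-2^{t-1}-2^{3m/8+1}-2^{m/4}.
\]
This exceeds $2^{m-1}-2^t$ as soon as $m\geq20$.

(3) Every permutation of $\F_q$ has a Walsh coefficient with $(a,b)\neq(0,0)$ and absolute value at least $\sqrt{2q}$ \cite{Si,CV}. Theorem~\ref{perm} shows that all such coefficients can be negative.

\section{Codes of arbitrary length}

A linear simplex code forces $s$ to be a power of $2$, and the resulting lengths are sparse. We now take $s$ to be an odd prime, and replace the simplex code by the translates of the quadratic character, as in Paley's construction of Hadamard matrices. Let $\delta(n,M)$ denote the largest minimum distance of a binary code of length $n$ with $M$ words.

\begin{thm}\label{all}
There is an absolute constant $C$ such that, for all $n$ and $M$ with $8n^{3/2}<M\leq(n+1)^2$,
\[
\frac n2-\frac{\sqrt n}2-Cn^{4/9}\leq\delta(n,M)\leq\frac n2-\frac{\sqrt n}2+\frac{2n^2}{M}.
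\]
In particular, $\delta(n,n^2)=n/2-(1/2+o(1))\sqrt n$ as $n\to\infty$.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{known}(2). For the lower bound we may assume that $n$ is large, and it suffices to construct a code with at least $(n+1)^2$ words.

Baker, Harman and Pintz \cite{BHP} proved that $[y-y^{0.525},y]$ contains a prime for all large $y$. So there is an odd prime $s$ with
\[
(n+1)^{1/4}\leq s\leq(n+1)^{1/4}+O(s^{0.525}).
\]
Put $n'=s(s^3+1)$ and $r=n'-n$. Then
\begin{equation}\label{sizes}
s^8\geq(n+1)^2,\qquad 0<r=O(s^{3.525}),\qquad s^2=\sqrt n+O(s^{1.525}).
\end{equation}

Let $\eta$ be the quadratic character of $K=\F_s$, with $\eta(0)=0$. For $\alpha,\alpha'\in K$, the sum $\sum_{j\in K}\eta(\alpha+j)\eta(\alpha'+j)$ equals $s-1$ if $\alpha=\alpha'$, and $-1$ otherwise \cite[Theorem 5.48]{LN}. For each of the $s^8$ values of $u$, define $v_u\in\{0,\pm1\}^{n'}$ by
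\[
v_u(x,j)=\eta(P_u(x)+j),\quad x\in E\cup\{\infty\},\ j\in K.
\]
Each $v_u$ has exactly $s^3+1$ zero entries. If $u\neq u'$ and $\nu$ is the number of zeros of $P_{u-u'}$, then Lemma~\ref{zeros} gives
\begin{equation}\label{ternary}
\ip{v_u}{v_{u'}}=s\nu-(s^3+1)\leq s^2+s-1 .
\end{equation}

We now shorten these vectors and remove their zeros. First delete a uniformly random set of $r$ coordinates, the same for all $u$. Fix $u\neq u'$. The deleted part of $\ip{v_u}{v_{u'}}$ is a sum of $r$ numbers in $[-1,1]$, sampled without replacement, with mean $\frac r{n'}\ip{v_u}{v_{u'}}$. By Hoeffding's inequality \cite[Theorems 2 and 4]{Ho}, it falls short of its mean by more than $\sqrt{34r\ln s}$ with probability at most $s^{-17}$. Outside this event, (\ref{ternary}) shows that the remaining inner product is at most $s^2+s+\sqrt{34r\ln s}$.

Next replace every remaining zero entry of every vector by an independent random sign. For a fixed pair $u\neq u'$, this adds to the inner product a sum of at most $2(s^3+1)$ independent random signs. That sum exceeds $\sqrt{68(s^3+1)\ln s}$ with probability at most $s^{-17}$.

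There are fewer than $s^{16}/2$ pairs, so with positive probability none of these events occurs. We then have $s^8$ vectors in $\{\pm1\}^n$. By (\ref{sizes}), their pairwise inner products are at most
\[
s^2+O\big(s^{1.7625}\sqrt{\ln s}\,\big)\leq\sqrt n+O(n^{4/9}).
\]
This is less than $n$, so the vectors are distinct. They form a code with at least $(n+1)^2$ words and minimum distance at least $n/2-\sqrt n/2-O(n^{4/9})$.
\end{proof}

\noindent{\bf Remarks.} (1) Taking $n=2^m-1$, we obtain for every $m$ a code with $2^{2m}$ words and minimum distance $2^{m-1}-(1+o(1))2^{m/2-1}$. For odd $m$, this reduces the deficit $n/2-\delta$ of the Gold code $\C_3$ by a factor tending to $\sqrt2$.

(2) We do not know whether linear codes can achieve this when $4\nmid m$. Nor do we know whether a code with gap $o(\sqrt n)$ can have substantially more than $n^2$ words. By Corollary~\ref{cor}, its gap would have to be $\Omega(n^{1/4})$.

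\end{document}
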